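\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Homoclinics of Hamiltonian systems without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a superquadratic Hamiltonian system with stationary ergodic time dependence almost surely has infinitely many exponentially decaying homoclinics, as soon as its linearisation has no vanishing Lyapunov exponent. No exponential dichotomy is required, so $0$ may be an interior point of the essential spectrum. In that case, smooth systems have positive entropy arbitrarily close to the trivial solution, without any transversality assumption. Finally, we deduce a bifurcation theorem in which the mean Maslov index replaces the spectral flow, and we show that focusing ergodic nonlinear Schr\"odinger equations on the line have exponentially localised standing waves precisely at the frequencies with positive Lyapunov exponent.
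\end{abstract}

\section{Introduction}
This paper is concerned with non-trivial solutions of
\begin{equation}\label{HS}
\left\{
\begin{aligned}
Ju'(t)+S(t)u(t)+\nabla W(t,u(t))&=0,\quad t\in\R\\
\lim_{t\rightarrow\pm\infty}u(t)&=0,
\end{aligned}
\right.
\qquad\qquad J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},
\end{equation}
where the matrices $S(t)$ are symmetric and $W$ is superquadratic. Such solutions are called homoclinics.

Waterstraat showed in \cite{Wa} that the spectral flow of a path of linearisations $J\frac{d}{dt}+S_\lambda$ is the Maslov index of their stable and unstable subspaces, and that homoclinics bifurcate if this number is not zero (cf.\ also \cite{Pe}, \cite{HP}). He assumes that $JS_\lambda(t)$ has hyperbolic limits as $t\to\pm\infty$, which keeps $0$ out of the essential spectrum. The variational existence theory for \eqref{HS} likewise rests on a spectral gap, that is, on an exponential dichotomy of the linear system.

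If $S$ is periodic, an exponential dichotomy exists if and only if no Lyapunov exponent vanishes. For random or quasi-periodic coefficients the two conditions are far apart. For example, the Lyapunov exponent of a one-dimensional Anderson model is positive outside a discrete set of energies \cite{DSS}, and that of a quasi-periodic Schr\"odinger operator can be positive on the spectrum \cite{SS}. At such energies the stable and unstable subspaces exist almost surely, and they are transversal Lagrangians. But the linearisation is not Fredholm, there is no spectral flow, and the usual minimax arguments break down. We ask whether non-vanishing Lyapunov exponents alone produce homoclinics.

Our main result, Theorem \ref{main}, answers this in the affirmative for every stationary ergodic time dependence. The nonlinearity is of power type and satisfies the Ambrosetti--Rabinowitz condition, but it need not be convex or even. The proof also applies to every almost periodic system with an exponential dichotomy. For scalar second order equations, the condition on the exponent is necessary and sufficient for the existence of exponentially decaying homoclinics (Corollary \ref{NLS}).

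The absence of a gap even has a consequence that fails in gaps. Theorem \ref{chaos} shows that if the spectrum accumulates at $0$ from the appropriate side and $W$ is smooth, then arbitrarily small bounded solutions realise all sequences of two symbols. Multibump constructions as in \cite{CR}, \cite{Se}, \cite{CS}, \cite{Ch} need a non-degeneracy hypothesis on the set of homoclinics, which is violated by the autonomous Duffing equation. Here no such hypothesis is made. Finally, Theorem \ref{bif} is a counterpart of the bifurcation theorem of \cite{Wa} for paths that run through the essential spectrum. The invariant is now the Maslov index per unit time.

Let us briefly discuss earlier work. For periodic first order systems, homoclinics were found by Coti Zelati, Ekeland and S\'er\'e \cite{CES} for convex $W$, and by Hofer and Wysocki \cite{HW} and Tanaka \cite{Ta} without convexity. Ding and Willem \cite{DW} allowed $0$ to be an edge of a gap. In the periodic case, much more general growth conditions than ours have been treated, and we do not pursue this direction. Almost periodic second order systems were studied by Serra, Tarallo and Terracini \cite{STT} below the spectrum, and by Pankov \cite{Pa} in the gaps of scalar equations. For bifurcation from the edges of gaps we refer to Stuart \cite{St}. Inside the spectrum, the closest results known to us are due to Fr\"ohlich, Spencer and Wayne \cite{FSW} and to Albanese, Fr\"ohlich and Spencer \cite{AF}, \cite{AFS}. They construct localised solutions of nonlinear lattice equations with independent random potentials. We need neither independence nor eigenfunctions of the linearisation, whose spectrum may well be singular continuous.

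There are three difficulties in the proof. First, the linearisation has no bounded inverse. We work instead with its Green's function, which satisfies uniform estimates near the times that belong to a Pesin set. Second, outside a window between two such times we penalise the nonlinearity, following an idea of del Pino and Felmer \cite{DF}. The penalised problem can be solved by linking, but its solution may concentrate at an end of the window and feel the penalisation there. We use Struwe's monotonicity trick \cite{Str} with respect to the size of the window to make the resulting error small, and recurrence to remove it. Third, homoclinics need not decay exponentially in the absence of a gap. This is resolved by an alternative: either the minimax values tend to zero, and then the penalisation is never felt, or the Green's function obeys a one-sided bound which implies exponential decay.

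The paper is organised as follows. The second section deals with the linear system, and the third one with the penalised problem. In Section 4 we state our two main theorems and prove each of them in five steps. Section 5 contains the applications to bifurcation and to Schr\"odinger equations. Two lemmas from finite dimensional critical point theory are proved in the appendix.

As for notation, we write $I=[0,1]$, $A^\ast$ for the transpose of a matrix, and $1_\Delta$ for the characteristic function of a set $\Delta$. For functions, $\langle f,v\rangle$ is the integral of the pointwise scalar product. Positive constants $c,C$ depend only on $n$ and on the numbers $p,\nu,C_0$ in A1) below. Constants $C_K$ may also depend on the numbers $\gamma,K$ in Definition \ref{regular}.

\section{The linear system}

\subsection{The class of Hamiltonians}
We fix $p>2$, $\nu>2$ and $C_0\geq1$, and we set $p'=p/(p-1)$. In order to include second order systems, we let $W$ depend on $\Pi z$, and we treat two cases simultaneously:
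\begin{enumerate}
\item[(I)] $\Pi=I_{2n}$.
\item[(II)] $\Pi(q,y)=(q,0)$ and $S=\diag(-V,I_n)$. Then $u=(q,-q')$, and the equation in \eqref{HS} reads $-q''+V(t)q=\nabla_qW(t,q)$.
\end{enumerate}
Let $\mathcal H$ be the set of all Hamiltonians $H(t,z)=\frac12\langle S(t)z,z\rangle+W(t,z)$ with the following property.
\begin{enumerate}
\item[A1)] $S$ is measurable and $|S(t)|\leq C_0$. The function $W(t,z)=W(t,\Pi z)$ is measurable in $t$ and $C^1$ in $z$, and
\[
C_0^{-1}|\Pi z|^p\leq W(t,z),\qquad \nu W(t,z)\leq\langle\nabla W(t,z),z\rangle,\qquad|\nabla W(t,z)|\leq C_0|\Pi z|^{p-1}.
\]
\end{enumerate}
In particular, $W\leq C_0|\Pi z|^p$. We identify Hamiltonians that agree for almost all $t$, and we say that $H_i\to H$ if
\[
\int_{-T}^T\Big(|S_i(t)-S(t)|+\max_{|z|\leq T}|\nabla W_i(t,z)-\nabla W(t,z)|\Big)\,dt\to0\quad\text{for all }T>0.
\]
This makes $\mathcal H$ a separable metrisable space.

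We write $\mathcal Lu=-Ju'-Su$, so that our equation is $\mathcal Lu=\nabla W(t,u)$. We denote by $\mathcal B$ the selfadjoint operator $\mathcal L$ on $L^2(\R,\R^{2n})$ in case (I), and $-\frac{d^2}{dt^2}+V$ on $L^2(\R,\R^n)$ in case (II). If $\mathcal Lu=f=\Pi f$ on an interval $\Delta$ of length one, then
\begin{equation}\label{local}
\sup_\Delta|u|\leq C\big(\|\Pi u\|_{L^p(\Delta)}+\|f\|_{L^{p'}(\Delta)}\big).
\end{equation}
This follows from Gronwall's inequality in case (I), and from $W^{2,1}(\Delta)\subset C^1(\Delta)$ in case (II).

\subsection{Regular times}
Let $\Psi$ be the fundamental matrix of $\mathcal Lu=0$ with $\Psi(0)=I_{2n}$. Every projection $P$ of $\R^{2n}$ defines a Green's function of $\mathcal L$ by
\[
G(t,s)=\begin{cases}\Psi(t)P\,\Psi(s)^{-1}J,&s<t,\\ -\Psi(t)(I_{2n}-P)\Psi(s)^{-1}J,&s>t,\end{cases}\qquad (Gf)(t)=\int_\R G(t,s)f(s)\,ds.
\]

\begin{defi}\label{regular}
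Let $\gamma,K>0$ be fixed, and set $\varepsilon=\frac{\gamma}{12}\min\{1,p-2\}$. We call $\tau\in\R$ regular for $H$ if there is a projection $P$ such that
\begin{equation}\label{green}
|G(t,s)|\leq Ke^{\varepsilon|t-\tau|-\gamma|t-s|},\quad t\neq s.
\end{equation}
\end{defi}

Under an exponential dichotomy, all times are regular for suitable $\gamma$ and $K$.

\begin{lemma}\label{lem:green}
Let $\tau$ be regular for $H$.
\begin{enumerate}
\item[i)] If $\mathcal Ly=0$ and $y=O(e^{\gamma|t|/2})$, then $y=0$. In particular, $P$ and $G$ are unique and do not depend on $\tau$.
\item[ii)] $G(t,s)^\ast=G(s,t)$.
\end{enumerate}
Moreover, if $\tau$ is regular for all members of a sequence $H_i\to H$, then it is regular for $H$, and $G_i\to G$ pointwise.
\end{lemma}

\begin{proof}
We have $Py(0)=-G(0,s)Jy(s)$ for $s<0$ and $(I_{2n}-P)y(0)=G(0,s)Jy(s)$ for $s>0$. Letting $|s|\to\infty$ shows i).

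By \eqref{green}, solutions starting in $\im P$ decay at $+\infty$, and those starting in $\ker P$ decay at $-\infty$. Hence both spaces are isotropic, which means that $PJ=J(I_{2n}-P)^\ast$. Together with $\Psi(s)^{-1}J=J\Psi(s)^\ast$, this is ii).

Finally, if $H_i\to H$, then $\Psi_i\to\Psi$ locally uniformly. The $P_i$ are bounded, and each of their limit points satisfies \eqref{green} for $H$. The last assertion now follows from the uniqueness in i).
\end{proof}

Our existence proof uses only the following assumption besides A1).
\begin{enumerate}
\item[A2)] For some $\gamma,K>0$, the set $\mathcal R$ of regular times satisfies $\dist(t,\mathcal R)=o(|t|)$ as $|t|\to\infty$. Moreover, it contains sequences $a_j\to-\infty$ and $b_j\to\infty$ such that $H(\cdot+a_j)\to H$ and $H(\cdot+b_j)\to H$.
\end{enumerate}
Let $\theta$ be a measurable, measure preserving and ergodic flow on a probability space $\Omega$. A \emph{stationary family} is a measurable map $\Omega\ni\omega\mapsto H_\omega\in\mathcal H$ such that $H_{\theta_\tau\omega}=H_\omega(\cdot+\tau)$. Models that are stationary under integer translations are included by suspension. The Lyapunov exponents of the family are those of $\mathcal Lu=0$.

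\begin{lemma}\label{lem:stationary}
Assume that no Lyapunov exponent of a stationary family vanishes. Then almost every $H=H_\omega$ satisfies A2), and $\mathcal R\cap\Z$ is unbounded in both directions. Moreover, for all $a,b\in\mathcal R\cap\Z$ and every neighbourhood $\mathcal U$ of $H$, the set
\begin{equation}\label{returns}
\{\tau\in\Z:\ \tau+a,\ \tau+b\in\mathcal R,\ H(\cdot+\tau)\in\mathcal U\}
\end{equation}
has positive lower density in $\mathbb N$ and in $-\mathbb N$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ be smaller than the moduli of all exponents, and let $P$ project onto the stable Oseledets space along the unstable one. By the multiplicative ergodic theorem (cf.\ \cite[\S4.3]{Ar}, \cite{BP}),
\[
K(\omega)=\sup_{t\neq s}|G_\omega(t,s)|\,e^{\gamma|t-s|-\varepsilon|t|}
\]
is finite almost surely. A time $\tau$ is regular with constant $K$ if and only if $K(\theta_\tau\omega)\leq K$.

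Consider the countably many sets $\{\omega:\,K(\theta_a\omega),K(\theta_b\omega)\leq K,\ H_\omega\in\mathcal U\}$, where $K,a,b$ are integers and $\mathcal U$ is $\mathcal H$ or belongs to a countable base. By Birkhoff's theorem for $\theta_{\pm1}$, almost every point of such a set returns to it with a positive asymptotic frequency in both directions. For a typical $\omega$, we choose an integer $K\geq K(\omega)$ and obtain the assertion on \eqref{returns}. The case $a=b=0$ gives the remaining assertions, because a set with a positive asymptotic frequency has gaps of length $o(|t|)$.
\end{proof}

\subsection{A one-sided bound for the Green's function}
If $H$ has a regular time, we set
\[
\beta(H)=\sup\{\langle f,Gf\rangle:\ f=\Pi f\text{ has compact support},\ \|f\|_{p'}=1\}.
\]
This number may be infinite. Since $G$ is locally bounded, it suffices to consider dyadic step functions $f$.

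\begin{lemma}\label{lem:spectrum}
We have $\beta(H)>0$. If $\varrho\in\sigma(\mathcal B)\cap(0,1]$, then $\beta(H)\geq c\,\varrho^{-2/p}$.
\end{lemma}

\begin{proof}
If $\varphi$ has compact support and $f=\mathcal B\varphi$, regarded as $(\mathcal B\varphi,0)$ in case (II), then $\langle f,Gf\rangle=\langle\mathcal B\varphi,\varphi\rangle$ by Lemma \ref{lem:green} i). As $\mathcal B$ is not bounded above, $\beta(H)>0$.

Now let $v\neq0$ satisfy $\|(\mathcal B-\varrho)v\|_2\leq\frac\varrho4\|v\|_2$, so that $\|v'\|_2\leq C\|v\|_2$. For $T\geq1$, take smooth functions $\zeta_j$ with supports of length $T$ such that $\sum\zeta_j^2=1$ and $\sum(|\zeta_j'|^2+|\zeta_j''|^2)\leq CT^{-2}$. Then
\[
\sum_j\|(\mathcal B-\varrho)\zeta_jv\|_2^2\leq\Big(\frac{\varrho^2}8+\frac C{T^2}\Big)\sum_j\|\zeta_jv\|_2^2.
\]
If $T$ is a large multiple of $1/\varrho$, then some $\varphi=\zeta_jv\neq0$ satisfies $\|(\mathcal B-\varrho)\varphi\|_2\leq\frac\varrho2\|\varphi\|_2$. For $f=\mathcal B\varphi$ we get $\langle f,Gf\rangle\geq\frac\varrho2\|\varphi\|_2^2$, and $\|f\|_{p'}^2\leq CT^{1-2/p}\varrho^2\|\varphi\|_2^2$ by H\"older's inequality.
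\end{proof}

\begin{lemma}\label{lem:decay}
Assume A2) and $\beta(H)<\infty$. Then every solution of $\mathcal Lu=\nabla W(t,u)$ with $\Pi u\in L^p(\R)$ decays exponentially as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
We consider $t\to+\infty$, the other end being analogous. In this proof, constants may depend on $H$ and $u$. By \eqref{local}, $u$ is bounded. The function $f=\nabla W(t,u)$ is in $L^{p'}$, and $u=Gf$ by Lemma \ref{lem:green} i). We set
\[
m(\tau)=\int_\tau^\infty|\Pi u|^p\,dt,\qquad y(\tau)=\int_\R e^{-\gamma|t-\tau|/2}|f(t)|\,dt.
\]
Both functions tend to $0$ as $\tau\to\infty$. If a regular time $\tau$ lies between $s$ and $t$, then $|G(t,s)|\leq Ke^{-\gamma(|t-\tau|+|s-\tau|)/2}$. For regular $\tau<\tau'$ and $f_1=1_{[\tau,\tau']}f$, it follows that
\[
c\int_\tau^{\tau'}|\Pi u|^p\,dt\leq\langle f_1,Gf\rangle\leq\beta(H)\|f_1\|_{p'}^2+Ky(\tau)^2+Ky(\tau')^2.
\]
Letting $\tau'\to\infty$ gives $m(\tau)\leq Cm(\tau)^{2/p'}+Cy(\tau)^2$. Since $2/p'>1$, the first term can be absorbed for large regular $\tau$. By H\"older's inequality, we obtain for every $\tau_0<\tau$
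\begin{equation}\label{recursion}
m(\tau)\leq Cm(\tau_0)^{2/p'}+Ce^{-\gamma(\tau-\tau_0)}.
\end{equation}
By A2), there are regular times $\tau_k\to\infty$ such that $\tau_{k+1}/\tau_k\to q\in(1,2/p')$. Fix $m_0>0$ with $Cm_0^{2/p'}\leq m_0/2$. There is $k_0$ such that, for all $k\geq k_0$ and $0<\alpha\leq\frac\gamma2(1-\frac1q)$, the inequality $m(\tau_k)\leq m_0e^{-\alpha\tau_k}$ passes from $k$ to $k+1$ by \eqref{recursion}. It holds for one $k\geq k_0$ if we choose first $k$ large and then $\alpha$ small. Thus $m$ decays exponentially, and so does $u$ by \eqref{local}.
\end{proof}

\section{The penalised problem}

\subsection{The penalisation}
Let $F$ be a non-empty finite set of regular times, and let $d(t)=\dist(t,F)$. We define $\kappa$ and $r_0$ by $(2C_0^2+3)\kappa K=\gamma/8$ and $C_0r_0^{p-2}=\kappa$. It is important that these numbers do not depend on $F$. We set
\[
w(t)=\kappa e^{-3\varepsilon d(t)},\qquad r(t)=r_0e^{-\gamma d(t)/4}.
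\]
Let $\chi(x)$ be $x$ on $[0,1]$, $x-\frac12(x-1)^2$ on $[1,2]$, and $\frac32$ on $[2,\infty)$. We define
\[
\widetilde W(t,z)=w(t)|\Pi z|^2\,\chi\Big(\frac{W(t,z)}{w(t)|\Pi z|^2}\Big),\qquad R=W-\widetilde W,
\]
where $\widetilde W=0$ if $\Pi z=0$. For any function $U(t,z)$, we write $\widehat U=\frac12\langle\nabla U,z\rangle-U$.

\begin{lemma}\label{lem:pen}
The functions $\widetilde W$ and $R$ are non-negative and $C^1$ in $z$. Moreover:
\begin{enumerate}
\item[i)] $R$ and $\nabla R$ vanish if $|\Pi z|\leq r(t)$.
\item[ii)] $|\nabla\widetilde W|\leq(2C_0^2+3)w(t)|z|$.
\item[iii)] $|\nabla R|\leq C|\Pi z|^{p-1}$ and $|\nabla R|^2\leq C|\Pi z|^{p-2}R$.
\item[iv)] If $0\leq h\leq1$ and $U=\widetilde W+hR$, then $|h\nabla R|^{p'}\leq C\widehat U$ and $|\Pi z|^p\leq C(\widehat U+R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the argument of $\chi$, and let $\vartheta=1-\chi'(x)\in[0,1]$. If $|\Pi z|\leq r(t)$, then $x\leq1$ by the choice of $\varepsilon$. This shows i) and the differentiability at $\Pi z=0$. Next,
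\[
\nabla\widetilde W=(1-\vartheta)\nabla W+2w\,(\chi-x\chi')\,\Pi z,\qquad0\leq\chi-x\chi'\leq\tfrac32\vartheta,\qquad x-\chi\geq\tfrac14\vartheta^2x.
\]
If $\vartheta<1$, then $|\Pi z|^{p-2}\leq2C_0w$, which yields ii). If $\vartheta>0$, then $w\leq C_0|\Pi z|^{p-2}$. Hence $|\nabla R|\leq4C_0\vartheta|\Pi z|^{p-1}$, whereas $R\geq\frac14\vartheta^2W$. This gives iii). Finally, $\widehat U=(1-(1-h)\vartheta)\widehat W\geq c\max\{h,1-\vartheta\}|\Pi z|^p$, and iv) follows as $2(1-\vartheta)+\vartheta^2\geq1$.
\end{proof}

We fix a compact interval $\Delta_0$. A \emph{datum} is a triple $(H,h,\Delta)$ such that all points of $F$ are regular for $H$, the function $h:\R\to[0,1]$ is measurable and vanishes outside $\Delta_0$, and $\Delta\supset\Delta_0$ is an interval. We will have $\Delta=\R$ except in the proof of Theorem \ref{chaos}. The penalised nonlinearity of a datum is
\[
U=1_\Delta\,(\widetilde W+hR).
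\]
Constants $C_F$ may depend on $\gamma,K,F$ and $\Delta_0$, but not on the datum.

Let $X$ be the space with the norm $\|e^{-\varepsilon|t|}v\|_p$. Its dual $X^\ast$ has the norm $\|e^{\varepsilon|t|}f\|_{p'}$. By \eqref{green} and the symmetry of $G$,
\begin{equation}\label{kernel}
|G(t,s)|\leq C_F\,e^{\varepsilon(|t|+|s|)/2-\gamma|t-s|}.
\end{equation}
Thus $e^{-\varepsilon|t|}G(t,s)e^{-\varepsilon|s|}$ belongs to $L^p(\R^2)$, and its $L^p$-norm bounds the norm of $G:X^\ast\to X$. Approximation by step functions shows that this operator is compact. As $e^{2\varepsilon|t|}w\in L^{p/(p-2)}$, Lemma \ref{lem:pen} and H\"older's inequality show that $v\mapsto\int U(t,v)\,dt$ is $C^1$ on $X$, and that $\|\nabla\widetilde W(v)\|_{X^\ast}\leq C_F\|v\|_X$.

Let $\psi(t)=\frac\gamma8e^{-\gamma|t|}$, so that $\int\psi(t)e^{\gamma|t|/2}dt=\frac12$. By the choice of $\kappa$,
\begin{equation}\label{contraction}
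|G(1_\Delta\nabla\widetilde W(v))|\leq\psi\ast|v|,\qquad\|\psi\ast|v|\|_X\leq\tfrac12\|v\|_X.
\end{equation}
A \emph{solution} of a datum is a function $u\in X$ such that $u=G\nabla U(u)$. It satisfies $\mathcal Lu=\nabla U(t,u)$, and its \emph{action} is $\mathcal E(u)=\int\widehat U(t,u)\,dt$.

\begin{lemma}\label{lem:tail}
Let $u$ be a solution of a datum, and let $g=h\nabla R(u)$. Then
\begin{equation}\label{tail}
|u(t)|\leq2K\int_\R e^{\varepsilon d(s)-\gamma|t-s|/2}|g(s)|\,ds.
\end{equation}
If $\tau\in F$, $t\geq\tau$ and $A\subset(-\infty,\tau]$, then the contribution of $A$ to the right hand side is at most
\begin{equation}\label{tailII}
C_1\Big(\int_A\widehat U(s,u)\,ds\Big)^{1/p'}e^{-\gamma|t-\tau|/2},
\end{equation}
where $C_1$ is a constant of type $C_K$. The same holds for $t\leq\tau$ and $A\subset[\tau,\infty)$. Finally, $\mathcal E(u)\geq1/C_F$ if $u\neq0$.
\end{lemma}

\begin{proof}
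Let $y\in X$ be the right hand side of \eqref{tail}. Then $|Gg|\leq y/2$ and $\psi\ast y\leq y/2$. By \eqref{contraction}, $(|u|-y)_+\leq\psi\ast(|u|-y)_+$, and so this function vanishes. For $s\leq\tau\leq t$, the exponent in \eqref{tail} is at most $-\frac\gamma2(t-\tau)-\frac\gamma4(\tau-s)$. Hence \eqref{tailII} follows from H\"older's inequality and Lemma \ref{lem:pen} iv). The last assertion follows from $\|u\|_X\leq C_F\|g\|_{p'}\leq C_F\|u\|_X^{p-1}$ and $\|g\|_{p'}^{p'}\leq C\mathcal E(u)$.
\end{proof}

\subsection{Finite dimensional approximations}
Let $T_k$ average a function over the dyadic intervals of length $2^{-k}$ in $[-k,k]$ and replace it by $0$ elsewhere. These projections are symmetric, they are uniformly bounded on $X$ and on $X^\ast$, and they converge strongly to the identity. On $Z_k=\im T_k\times\im T_k\subset X\times X^\ast$ we consider
\[
\Phi(v,f)=\langle f,v\rangle-\tfrac12\langle f,Gf\rangle-\int_\R U(t,v)\,dt.
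\]
For $x=(v,f)$, the norm $\|\Phi'(x)\|$ is equivalent, uniformly in $k$, to
\begin{equation}\label{derivative}
\|f-T_k\nabla U(v)\|_{X^\ast}+\|v-T_kGf\|_X,
\end{equation}
and
\begin{equation}\label{action}
\Phi(x)-\tfrac12\Phi'(x)x=\int_\R\widehat U(t,v)\,dt.
\end{equation}

\begin{lemma}\label{lem:compact}
Let $(H_i,h_i,\Delta_i)$ be data such that $H_i\to H$, $h_i\to h$ uniformly, and every compact set lies in $\Delta_i$ for large $i$. Let $\Phi_i$ be the corresponding functionals on $Z_{k_i}$, where $k_i\to\infty$.
\begin{enumerate}
\item[i)] For large $i$, $\Phi_i$ satisfies the Palais--Smale condition, and its non-zero critical points have norm at least $1/C_F$.
\item[ii)] If $\Phi_i(x_i)$ is bounded and $\|\Phi_i'(x_i)\|\to0$, then there is a solution $u$ of $(H,h,\R)$ such that, along a subsequence, $x_i\to(u,\nabla U(u))$ and $\Phi_i(x_i)\to\mathcal E(u)$.
\end{enumerate}
\end{lemma}

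\begin{proof}
By Lemma \ref{lem:green}, \eqref{kernel} and dominated convergence, $G_i\to G$ in norm. Since $G$ is compact, $\|T_{k_i}G_iT_{k_i}-G_i\|\to0$. Hence \eqref{contraction} and \eqref{derivative} show that, for large $i$ and all $x=(v,f)\in Z_{k_i}$,
\[
\|x\|\leq C_F\big(\|g\|_{p'}+\|\Phi_i'(x)\|\big),\qquad g=h_i\nabla R_i(v).
\]
By Lemma \ref{lem:pen} and \eqref{action}, we also have
\[
\|g\|_{p'}\leq C_F\|x\|^{p-1},\qquad\|g\|_{p'}^{p'}\leq C\big(|\Phi_i(x)|+\|\Phi_i'(x)\|\,\|x\|\big).
\]
As $p>2$ and $p'>1$, we obtain i) and the boundedness of $x_i=(v_i,f_i)$ in ii). By \eqref{derivative} and the compactness of $G$, a subsequence of $v_i$ converges to some $u\in X$. Along a further subsequence, $\nabla U_i(t,\cdot)\to\nabla U(t,\cdot)$ locally uniformly for almost every $t$. Dominated convergence gives $\nabla U_i(v_i)\to\nabla U(u)$ in $X^\ast$, and we can pass to the limit in \eqref{derivative} and \eqref{action}.
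\end{proof}

Let now $\beta_0>0$, and let $f_0=\Pi f_0$ be a compactly supported dyadic step function such that $\|f_0\|_{p'}=1$ and $\langle f_0,Gf_0\rangle\geq\beta_0$. We set
\begin{equation}\label{M}
M=C_0^{2/(p-2)}\beta_0^{-p/(p-2)}.
\end{equation}
The following lemma provides Rabinowitz' linking geometry \cite{Ra}, with an upper bound that depends neither on $K$ nor on $F$.

\begin{lemma}\label{lem:link}
Let $k$ be so large that $T_kf_0=f_0$. There are a half-ball $D\subset Z_k$ and a sphere $\Sigma\subset Z_k\setminus\partial D$ such that $(D,\partial D)$ represents a non-zero class in $H_\ast(Z_k,Z_k\setminus\Sigma;\mathbb Q)$, and
\[
\max_{\partial D}\Phi\leq0<\min_\Sigma\Phi,\qquad\max_D\Phi\leq M
\]
for all $\Delta$ and all $h$ with $h=1$ on $\supp f_0$.
\end{lemma}

\begin{proof}
The quadratic part of $\Phi$ is $\frac12Q(x,x)$, where
\[
Q((v,f),(\tilde v,\tilde f))=\langle f,\tilde v\rangle+\langle\tilde f,v\rangle-\langle f,G\tilde f\rangle
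\]
is symmetric and non-degenerate. Let $Z_k=Z^+\oplus Z^-$ be a splitting into a positive and a negative definite subspace. Since $U\leq C_0|z|^p$, $\Phi$ is positive on a small sphere $\Sigma\subset Z^+$.

The element $x_0=(T_kGf_0,f_0)$ satisfies $Q(x_0,(v,f))=\langle f_0,v\rangle$, and in particular $Q(x_0,x_0)\geq\beta_0$. On $Z^-\oplus\R x_0$, the form $Q$ has exactly one positive direction and is non-degenerate. So it is negative definite on the $Q$-orthogonal complement of $x_0$ in this space. Write $x=(v,f)=sx_0+x'$ accordingly, and set $\xi=\|\Pi v\|_{L^p(\supp f_0)}$. Then $|s|\,Q(x_0,x_0)\leq\xi$ and
\[
\Phi(x)\leq\tfrac12Q(x',x')+\frac{\xi^2}{2\beta_0}-\frac{\xi^p}{C_0}.
\]
The right hand side is at most $M$, and it tends to $-\infty$ as $\|x\|\to\infty$. Moreover, $\Phi\leq0$ on $Z^-$. We take for $D$ the intersection of $Z^-\oplus[0,\infty)x_0$ with a large ball. It meets $\Sigma$ transversally in exactly one point, which gives the homological assertion.
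\end{proof}

Consequently,
\begin{equation}\label{minimax}
c_k(h)=\inf_\varphi\max_{x\in D}\Phi(\varphi(x))\in(0,M],
\end{equation}
where the infimum is taken over all continuous maps $\varphi:D\to Z_k$ that are the identity on $\partial D$. Since $R\geq0$, the value $c_k(h)$ is non-increasing in $h$.

\section{The main theorems}

\subsection{Assumptions and statement of the theorems}
We call $H\in\mathcal H$ \emph{uniformly recurrent} if the closure of its translates is a compact minimal set for the translation flow. Periodic and almost periodic Hamiltonians have this property.

\begin{theorem}\label{main}
The system \eqref{HS} has infinitely many exponentially decaying homoclinics
\begin{enumerate}
\item[i)] for almost every member of a stationary family without vanishing Lyapunov exponent;
\item[ii)] for every uniformly recurrent $H\in\mathcal H$ such that $\mathcal Lu=0$ has an exponential dichotomy on $\R$.
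\end{enumerate}
In both cases, for every $\varrho\in\sigma(\mathcal B)\cap(0,1]$ one of these homoclinics satisfies
\begin{equation}\label{small}
\|u\|_\infty\leq C\varrho^{\frac2{p(p-2)}}.
\end{equation}
\end{theorem}

Note that the constant in \eqref{small} does not depend on the size of the Lyapunov exponents. Neither recurrence nor the condition on the exponents can be dropped. The equation $-q''+q=a(t)q^3$ has no homoclinic if $a$ is strictly monotone, and $-q''-q=q^3$ has none either.

For the second theorem we need one more assumption, which holds for example for the cubic Schr\"odinger equation.
\begin{enumerate}
\item[A3)] $W$ is $C^\infty$ in $z$, and each of its $z$-derivatives is bounded on bounded sets, uniformly in $t$.
\end{enumerate}

\begin{theorem}\label{chaos}
Consider a stationary family without vanishing Lyapunov exponent. Assume that almost surely A3) holds and $0$ is an accumulation point of $\sigma(\mathcal B)\cap(0,\infty)$. Then the following is true for almost every member of the family and every $\alpha>0$. There are $\eta>0$, a compact interval $A$, and a set $\mathcal T\subset\Z$ of positive lower density in $\mathbb N$ and $-\mathbb N$, such that for every $\mathcal S\subset\mathcal T$ the equation $\mathcal Lu=\nabla W(t,u)$ has a solution with $\|u\|_\infty\leq\alpha$ and
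\[
\max_{\tau+A}|u|\geq2\eta\quad\text{for }\tau\in\mathcal S,\qquad\max_{\tau+A}|u|\leq\eta\quad\text{for }\tau\in\mathcal T\setminus\mathcal S.
\]
If $\mathcal S$ is finite, then $u$ decays exponentially.
\end{theorem}

In particular, the number of solutions bounded by $\alpha$ that are pairwise $\eta$-separated on $[0,T]$ grows exponentially with $T$. In this sense, the system has positive topological entropy in every neighbourhood of the trivial solution.

\subsection{Proof of Theorem \ref{main}}
In both cases $H$ satisfies A2), where we use Lemma \ref{lem:stationary} for i). We first show that A2) implies the following assertion:
\begin{equation}\label{claim}
\begin{split}
&\text{if }0<\beta_0<\beta(H),\text{ there is an exponentially decaying}\\
&\text{homoclinic such that }\|\Pi u\|_p^p\leq CM,
\end{split}
\end{equation}
where $M$ is given by \eqref{M}.

\subsubsection*{Step 1: The windows}
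We choose $f_0$ as before Lemma \ref{lem:link}, and we let $\ell\geq0$ be the least number such that
\begin{equation}\label{ell}
2C_1M^{1/p'}e^{-\gamma\ell/4}\leq r_0.
\end{equation}
Passing to subsequences in A2), we can assume that $\supp f_0\subset[a_1,b_1]$ and $[a_j-\ell,b_j+\ell]\subset[a_{j+1},b_{j+1}]$. We set
\[
\Gamma_j=[a_j-\ell,a_j)\cup(b_j,b_j+\ell],\qquad h_{j,s}=1_{[a_j,b_j]}+s\,1_{\Gamma_j},\quad s\in I.
\]
For $N\in\mathbb N$, we use the penalisation given by $F=\{a_j,b_j:N<j\leq2N\}$, and we consider the data $(H,h_{j,s},\R)$ for these $j$. Note that $\ell$ does not depend on $N$.

\subsubsection*{Step 2: A window with a small defect}
For large $k$, the functionals of all these data satisfy the Palais--Smale condition by Lemma \ref{lem:compact} i). Since $h_{j,1}\leq h_{j+1,0}$, it follows from \eqref{minimax} that $c_k(h_{j,0})-c_k(h_{j,1})\leq M/N$ for some $j$. Lemma \ref{lem:struwe} yields $s\in I$ and a critical point $(v,f)$ for $h_{j,s}$, with value in $(0,M]$, such that $\int_{\Gamma_j}R(t,v)\,dt\leq M/N$.

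We let $k\to\infty$ along a subsequence on which $j$ is constant and $s$ converges. By Lemma \ref{lem:compact}, some datum $(H,h_{j,s},\R)$ has a solution $u_N\neq0$ with
\[
\mathcal E(u_N)\leq M,\qquad\int_{\Gamma_j}R(t,u_N)\,dt\leq\frac MN.
\]
Lemma \ref{lem:pen} iv) gives $\int_{\Gamma_j}|\Pi u_N|^p\,dt\leq CM$. By part iii) of that lemma and H\"older's inequality,
\begin{equation}\label{defect}
\|\nabla R(u_N)\|_{L^{p'}(\Gamma_j)}\leq CM^{\frac{p-2}{2p}}\Big(\frac MN\Big)^{\frac12}=CM^{1/p'}N^{-1/2}.
\end{equation}

\subsubsection*{Step 3: The solution outside the window}
Let $t\geq b_j+\ell$. We split the integral in \eqref{tail} at $b_j$, and we use \eqref{tailII} on the left and \eqref{defect} on the right. This gives
\[
|u_N(t)|\leq\big(C_1+C_Ke^{\gamma\ell}N^{-1/2}\big)M^{1/p'}e^{-\gamma(t-b_j)/2}.
\]
For large $N$ the bracket is at most $2C_1$, and then \eqref{ell} shows that
\begin{equation}\label{outside}
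|u_N(t)|\leq r_0e^{-\gamma(t-b_j)/4}\leq r(t).
\end{equation}
The analogous estimate holds for $t\leq a_j-\ell$. Thus $R(t,u_N)$ and $\nabla R(t,u_N)$ vanish outside $[a_j-\ell,b_j+\ell]$. As $U=W$ on $[a_j,b_j]$, we obtain from Lemma \ref{lem:pen} iv) that
\begin{equation}\label{almost}
\mathcal Lu_N=\nabla W(t,u_N)-(1-s)1_{\Gamma_j}\nabla R(t,u_N),\qquad\|\Pi u_N\|_p^p\leq CM.
\end{equation}
If $|u_N|\leq r$ on $\Gamma_j$ for some large $N$, then the last term in the equation vanishes, and \eqref{claim} follows from \eqref{outside}. This is in particular the case if $\ell=0$. If $\beta(H)=\infty$, we can achieve $\ell=0$ by increasing $\beta_0$, and so \eqref{claim} is proved in this case.

\subsubsection*{Step 4: Recurrence}
It remains to consider the case that $\beta(H)<\infty$ and that, for all large $N$, there is a point of $\Gamma_j$ at which $|u_N|>r\geq r_0e^{-\gamma\ell/4}$. Let $\tau_N\in\{a_j,b_j\}$ be at distance at most $\ell$ from this point. As $j>N$, we have $H(\cdot+\tau_N)\to H$.

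By \eqref{almost}, \eqref{defect} and \eqref{local}, the functions $u_N(\cdot+\tau_N)$ are uniformly bounded, and their derivatives are bounded in $L^{p'}_{loc}$. A subsequence converges locally uniformly to a function $u$, which does not vanish identically on $[-\ell,\ell]$. The error term in \eqref{almost} tends to zero in $L^{p'}$ by \eqref{defect}. Hence $\mathcal Lu=\nabla W(t,u)$ for the original Hamiltonian $H$, and $\|\Pi u\|_p^p\leq CM$ by Fatou's lemma. By Lemma \ref{lem:decay}, $u$ decays exponentially. This proves \eqref{claim}.

\subsubsection*{Step 5: Size and number of the homoclinics}
Lemma \ref{lem:spectrum}, \eqref{claim} and \eqref{local} give an exponentially decaying homoclinic, as well as \eqref{small}.

For $m\in\mathbb N$, let $\mathcal Z_m\subset\mathcal H$ be the set of Hamiltonians that have a solution with $|u(0)|\geq1/m$ and $|u(t)|\leq me^{-|t|/m}$ for all $t$. It is closed by the Arzel\`a--Ascoli theorem. A non-trivial solution has no zeros by Gronwall's inequality. So every $H$ satisfying A2) belongs to some $\mathcal Z_m$. If $H(\cdot+\tau)\in\mathcal Z_m$ for a fixed $m$ and an unbounded set of times $\tau$, then $H$ has infinitely many exponentially decaying homoclinics.

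In case i), such an $m$ exists almost surely by Poincar\'e's recurrence theorem. In case ii), all Hamiltonians in the closure of the translates of $H$ satisfy A2), by minimality and Lemma \ref{lem:green}. By Baire's theorem, some $\mathcal Z_m$ contains a non-empty open subset of this closure, and the translates of $H$ visit that subset at an unbounded set of times. \qed

\subsection{Proof of Theorem \ref{chaos}}
We fix a typical $H$, for which Lemma \ref{lem:stationary} holds. By Lemma \ref{lem:spectrum}, $\beta(H)=\infty$. As in \cite{CS} and \cite{Ch}, we glue solutions by means of homology. The point is that the linking takes place at an arbitrarily small level, at which all solutions of the penalised problem are trapped in their window.

\subsubsection*{Step 1: A single window}
Let $M_\ast\in(0,1)$ satisfy $4C_1(2M_\ast)^{1/p'}\leq r_0$. We will also take $M_\ast$ small in terms of $\alpha$ in Step 5. Choose $\beta_0$ such that $M<M_\ast$, then $f_0$ such that $\langle f_0,Gf_0\rangle>\beta_0$, and finally regular integers $a<b$ such that $\supp f_0\subset[a,b]$. We set $F=\{a,b\}$, $\Delta_0=[a,b]$ and $h=1_{[a,b]}$.

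Let $\mathcal K$ be the set of solutions of $(H,h,\R)$ with action at most $M_\ast$. By Lemma \ref{lem:tail}, its elements satisfy $|u(t)|\leq r_0e^{-\gamma d(t)/2}\leq r(t)$ outside $[a,b]$. Hence they solve \eqref{HS}, and $\mathcal E(u)=\int\widehat W(t,u)\,dt$.

\subsubsection*{Step 2: A regular level}
We claim that $\mathcal E(\mathcal K)$ has measure zero. Let $Y$ be the space with the norm $\|e^{\gamma|t|/2}f\|_\infty$. For $f\in Y$, we have $|Gf(t)|\leq C_F\|f\|_Ye^{-(\gamma/2-\varepsilon)|t|}$. Since $D^2W(t,0)=0$ and $2(\gamma/2-\varepsilon)>\gamma/2$, it follows from A3) that $\mathcal N(f)=\nabla W(t,Gf)$ is a smooth map of $Y$ into itself. By the Arzel\`a--Ascoli theorem and the gain in decay, it maps bounded sets to relatively compact ones.

The functions $f=\nabla W(t,u)$, $u\in\mathcal K$, form a bounded, and thus relatively compact, set of fixed points of $\mathcal N$. By Lyapunov--Schmidt reduction, this set lies in finitely many finite dimensional smooth submanifolds of $Y$. Its elements are critical points of the smooth functional $\frac12\langle f,Gf\rangle-\int W(t,Gf)\,dt$, with critical values $\mathcal E(u)$. The claim follows from Sard's theorem.

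We fix $c_2\in(M,M_\ast)\setminus\mathcal E(\mathcal K)$. By Lemma \ref{lem:tail}, we can also fix $c_1\in(0,M)$ that is smaller than the action of every non-zero solution.

\subsubsection*{Step 3: Nearby data}
There are a neighbourhood $\mathcal U$ of $H$ and positive numbers $\delta,\rho,L_0,k_0$ with the following property. Let $H'\in\mathcal U$ have $a$ and $b$ as regular times, let $\Delta\supset[a-L_0,b+L_0]$, and let $k\geq k_0$. Then the functional $\Phi$ of $(H',h,\Delta)$ on $Z_k$ satisfies the Palais--Smale condition, it has no critical value in $(0,c_1]$, and
\begin{equation}\label{gradient}
\|\Phi'(x)\|\geq\delta\quad\text{if }\Phi(x)\in\{c_1,c_2\},\text{ or if }\Phi(x)\in[c_1,c_2]\text{ and }\|x\|\geq\rho.
\end{equation}
Indeed, a sequence of counterexamples would contradict Lemma \ref{lem:compact} and the choice of $c_1$ and $c_2$. We may also assume that Lemma \ref{lem:link} applies to all these data.

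Let $0<c'<\min\{c_1,\min_\Sigma\Phi\}$. The inclusion of $(D,\partial D)$ into $(Z_k,Z_k\setminus\Sigma)$ factors through the pair $(\{\Phi\leq c_2\},\{\Phi\leq c'\})$, whose rational homology is therefore non-zero. As $[c',c_1]$ contains no critical value, deformation and excision show that
\begin{equation}\label{homology}
H_\ast(\{c_1\leq\Phi\leq c_2\},\{\Phi=c_1\};\mathbb Q)\neq0.
\end{equation}

\subsubsection*{Step 4: Gluing}
Let $L\geq2L_0$ be large. The set \eqref{returns} has a subset $\mathcal T$, still of positive lower density in both directions, such that the windows $\tau+[a,b]$, $\tau\in\mathcal T$, have mutual distances at least $L$. Let $\mathcal S=\{\tau_1<\dots<\tau_m\}\subset\mathcal T$. We cut $\R$ at the midpoints between consecutive windows of $\mathcal S$, and we denote the pieces by $\tau_i+\Delta_i$. Let $\Phi_i$ and $U_i$ belong to the datum $(H(\cdot+\tau_i),h,\Delta_i)$.

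Let $G_{ij}:X^\ast\to X$ be the compact operator with kernel $G(t+\tau_i,s+\tau_j)$. As $\tau_i+a$ and $\tau_j+a$ are regular,
\[
e^{-\varepsilon|t|}\,|G(t+\tau_i,s+\tau_j)|\,e^{-\varepsilon|s|}\leq C_F\,e^{-\varepsilon(|t|+|s|+|\tau_i-\tau_j|)/4},
\]
and so $\sum_{j\neq i}\|G_{ij}\|\leq C_Fe^{-\varepsilon L/4}$. Let $\pi(f)=\zeta(\|f\|_{X^\ast})f$, where $\zeta$ is a smooth cut-off function that is $1$ on $[0,\rho]$ and $0$ on $[2\rho,\infty)$. For $x_i=(v_i,f_i)\in Z_k$, we set
\[
\Theta(x_1,\dots,x_m)=-\frac12\sum_{i\neq j}\langle\pi(f_i),G_{ij}\pi(f_j)\rangle.
\]
This function is bounded and $C^1$. Its partial derivatives are $O(e^{-\varepsilon L/4})$, uniformly in $\mathcal S$ and $k$. For large $L$, it follows from \eqref{gradient}, \eqref{homology} and Lemma \ref{lem:glue} that $\sum\Phi_i(x_i)+\Theta$ has a critical point with $c_1<\Phi_i(x_i)<c_2$ and $\|x_i\|<\rho$. It satisfies
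\[
f_i=T_k\nabla U_i(v_i),\qquad v_i=T_k\sum_{j=1}^mG_{ij}f_j.
\]
As $\|\Phi_i'(x_i)\|=O(e^{-\varepsilon L/4})$, \eqref{action} gives $c_1/2\leq\int\widehat U_i(t,v_i)\,dt\leq2c_2$ for large $L$.

We let $k\to\infty$. By the compactness of the $G_{ij}$, the $v_i$ and then the $f_i$ converge along a subsequence. In the limit, $v_i=u(\cdot+\tau_i)$, where $u=G\sum_jf_j(\cdot-\tau_j)$. Thus $u$ solves the penalised problem for $H$ in which $F$ is replaced by $\mathcal S+\{a,b\}$ and $h$ is the characteristic function of $\mathcal S+[a,b]$. From now on, $U$, $d$ and $r$ refer to this problem. We have
\begin{equation}\label{localaction}
\frac{c_1}2\leq\int_{\tau_i+\Delta_i}\widehat U(t,u)\,dt\leq2M_\ast,\qquad i=1,\dots,m.
\end{equation}

\subsubsection*{Step 5: Removing the penalisation}
We may assume that $e^{-\gamma L/2}\leq\frac12$. Applying \eqref{tailII} to each window and summing two geometric series, we obtain for $t\notin\mathcal S+[a,b]$
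\begin{equation}\label{between}
|u(t)|\leq4C_1(2M_\ast)^{1/p'}e^{-\gamma d(t)/2}\leq r_0e^{-\gamma d(t)/2}\leq r(t).
\end{equation}
So $u$ is an exponentially decaying solution of \eqref{HS}, and $\widehat U(t,u)=\widehat W(t,u)$. Recall that $c|\Pi z|^p\leq\widehat W\leq C|z|^p$. By \eqref{localaction} and \eqref{local}, $\|u\|_\infty\leq CM_\ast^{1/p}$, which is at most $\alpha$ if $M_\ast$ was chosen small enough.

By \eqref{between}, there is an interval $A\supset[a,b]$, independent of $L$ and $\mathcal S$, such that the complement of $\tau_i+A$ contributes at most $c_1/4$ to \eqref{localaction}. Hence $\max_{\tau_i+A}|u|\geq2\eta$, where $\eta>0$ is independent of $L$ and $\mathcal S$. If $L$ is large, \eqref{between} also shows that $|u|\leq\eta$ on $\tau+A$ for $\tau\in\mathcal T\setminus\mathcal S$.

For $\mathcal S=\emptyset$ we take $u=0$. For infinite $\mathcal S$, we exhaust $\mathcal S$ by finite sets and pass to a locally uniform limit. \qed

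\section{Application to bifurcation of homoclinic solutions}
We now consider stationary families $H_{\lambda,\omega}\in\mathcal H$, $\lambda\in I$, over a common flow. We assume that $\lambda\mapsto S_{\lambda,\omega}(t)$ is continuous, uniformly in $(\omega,t)$.

\begin{defi}
For a fixed $\omega$, we call $\lambda^\ast\in I$ a bifurcation point if there are $\lambda_k\to\lambda^\ast$ and homoclinics $u_k$ of $H_{\lambda_k,\omega}$ such that $\|u_k\|_\infty+\|u_k'\|_\infty\to0$.
\end{defi}

Let us recall the mean Maslov index of a stationary linear system, which up to normalisation is its rotation number (cf.\ \cite{JONNF}). For a Lagrangian subspace $E$, let $2\pi\mu_T(\omega,E)$ be the increment of $\arg\det^2$ along the path $\Psi(t)E$, $0\leq t\leq T$, in the Lagrangian Grassmannian $U(n)/O(n)$. The number $\mu_T$ differs from the Maslov index of this path by a bounded amount. It is additive under concatenation, and it changes by at most $C$ if $E$ is changed. Hence $\mu_T/T$ converges almost surely to a constant $\overline\mu$, and $|\overline\mu-\mathbb E\mu_T/T|\leq C/T$. The latter estimate shows that $\overline\mu$ is continuous with respect to uniform perturbations of $S$.

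We write $\overline\mu(\lambda)$ for the mean Maslov index of $S_\lambda$. By the spectral flow formula on compact intervals \cite{RS}, the difference $\overline\mu(1)-\overline\mu(0)$ is, up to sign, the spectral flow per unit length of the linearisations on $[0,T]$ under Lagrangian boundary conditions, in the limit $T\to\infty$.

\begin{theorem}\label{bif}
Assume that no Lyapunov exponent vanishes for a dense set of $\lambda\in I$. Then, for almost every $\omega$, each point of $I$ at which $\overline\mu$ is not locally constant is a bifurcation point. In particular, there is a bifurcation point if $\overline\mu(0)\neq\overline\mu(1)$.
\end{theorem}

\begin{proof}
Let $\Lambda\subset I$ be a countable dense set of parameters without vanishing exponent. We fix $\omega$ such that Theorem \ref{main} holds for all $\lambda\in\Lambda$, and such that $\mu_T/T$ converges to the mean Maslov index of $S_\lambda+\varrho\Pi$ for all $\lambda\in\Lambda$ and $\varrho\in\mathbb Q$.

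Assume that $\lambda^\ast$ is not a bifurcation point. Small solutions satisfy $|u'|\leq C|u|$. Hence, by \eqref{small}, there are $\varrho_0>0$ and an interval $I'$ around $\lambda^\ast$ such that $\sigma(\mathcal B_\lambda)\cap(0,\varrho_0)=\emptyset$ for $\lambda\in\Lambda\cap I'$. By the continuity of the spectrum under bounded selfadjoint perturbations, this holds for all $\lambda\in I'$.

For rational $\varrho\in(0,\varrho_0)$ and $\lambda\in I'$, the operator $\mathcal B_\lambda-\varrho$ is thus invertible. Equivalently, the system with coefficients $S_\lambda+\varrho\Pi$ has an exponential dichotomy on $\R$ (cf.\ \cite{Co}, \cite{JONNF}). By the roughness of dichotomies, its unstable subspaces $E^u_\lambda(t)$ depend continuously on $\lambda$, uniformly in $t$. So the numbers $\mu_T(\omega,E^u_\lambda(0))$ for any two $\lambda\in I'$ differ by an amount that is bounded in $T$. It follows that the mean Maslov index of $S_\lambda+\varrho\Pi$ is constant on $\Lambda\cap I'$. Letting $\varrho\to0$ and using continuity, we see that $\overline\mu$ is constant on $I'$.
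\end{proof}

The density assumption cannot be omitted, as $-q''-\lambda q=q^3$, $\lambda\in I$, shows.

Finally, we consider standing waves of the focusing nonlinear Schr\"odinger equation, that is, real solutions of
\begin{equation}\label{schroedinger}
-q''+V(\theta_t\omega)q-\lambda q=a(\theta_t\omega)|q|^{p-2}q,\quad t\in\R.
\end{equation}
Here $p>2$, the functions $V,a:\Omega\to\R$ are measurable and bounded, and $\inf a>0$. Let $\sigma$ be the almost sure spectrum of $-\frac{d^2}{dt^2}+V(\theta_t\omega)$, and let $\gamma(\lambda)\geq0$ be its Lyapunov exponent.

\begin{cor}\label{NLS}
\begin{enumerate}
\item[i)] Let $\lambda\in\R$. If $\gamma(\lambda)>0$, then \eqref{schroedinger} almost surely has infinitely many exponentially decaying solutions. If $\gamma(\lambda)=0$, then almost surely $q=0$ is the only one.
\item[ii)] If $\{\lambda:\gamma(\lambda)>0\}$ is dense in $\R$, then almost surely the set of bifurcation points of \eqref{schroedinger} is $\sigma$.
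\item[iii)] If $p$ is an even integer, $\gamma(\lambda)>0$, and $\lambda$ is an accumulation point of $\sigma\cap(\lambda,\infty)$, then the conclusion of Theorem \ref{chaos} holds for \eqref{schroedinger}.
\end{enumerate}
\end{cor}

\begin{proof}
We are in case (II), with $\sigma(\mathcal B_\lambda)=\sigma-\lambda$ and exponents $\pm\gamma(\lambda)$. Theorems \ref{main} and \ref{chaos} give the first part of i), and iii).

If $\gamma(\lambda)=0$, then almost surely $|\Psi(t)^{\pm1}|=e^{o(t)}$. Let $q$ decay exponentially. Then so does $u=(q,-q')$ by \eqref{local}. The function $y=\Psi^{-1}u$ tends to $0$ as $t\to\infty$, and $|y'|\leq b(t)|y|$ for some $b\in L^1(0,\infty)$. Hence $y=0$ by Gronwall's inequality.

For ii), we approximate $\lambda^\ast\in\sigma$ from below by points $\lambda_k$ of a fixed countable dense subset of $\{\gamma>0\}$, and we apply \eqref{small} with $\varrho=\lambda^\ast-\lambda_k$. Conversely, near $\lambda^\ast\notin\sigma$ there is an exponential dichotomy with uniform constants. Then $\|u\|_\infty$ is bounded by a fixed multiple of $\|u\|_\infty^{p-1}$ for all bounded solutions, which excludes bifurcation.
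\end{proof}

The assumption in ii) holds if $\sigma$ is nowhere dense. By Kotani's theorem \cite{Ko}, it also holds if there is no absolutely continuous spectrum, and in particular for every non-deterministic potential.

\section*{Appendix}
\appendix

\section{Two lemmas on critical points}
All spaces in this appendix are finite dimensional normed spaces. The first lemma is a form of the monotonicity trick of \cite{Str}.

\begin{lemma}\label{lem:struwe}
Let $\Phi,B\in C^1(Z)$ and $B\geq0$, and assume that $\Phi_s=\Phi-sB$ satisfies the Palais--Smale condition for all $s\in I$. Let $D\subset Z$ be a half-ball such that $\Phi\leq0$ on $\partial D$, and let $c(s)$ be the minimax value of $\Phi_s$ as in \eqref{minimax}. If $c(1)>0$, then for some $s\in I$ there is a critical point $x$ of $\Phi_s$ with $\Phi_s(x)=c(s)$ and $B(x)\leq c(0)-c(1)$.
\end{lemma}

\begin{proof}
Since $c$ is non-increasing, it is differentiable at some $s\in(0,1)$ where $-c'(s)\leq c(0)-c(1)$. The critical set of $\Phi_s$ at the level $c(s)$ is compact. If the assertion fails, then for some $\eta>0$ the open set $O=\{B>-c'(s)+3\eta\}$ contains it.

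Take $s_i\uparrow s$ and admissible maps $\varphi_i$ with $\max\Phi_{s_i}\circ\varphi_i\leq c(s_i)+\eta(s-s_i)$. Then $\max\Phi_s\circ\varphi_i\to c(s)$. If $x\in\varphi_i(D)$ and $\Phi_s(x)\geq c(s)-\eta(s-s_i)$, then
\[
B(x)=\frac{\Phi_{s_i}(x)-\Phi_s(x)}{s-s_i}\leq\frac{c(s_i)-c(s)}{s-s_i}+2\eta,
\]
and so $x\notin O$ for large $i$. The deformation theorem \cite[Thm.~A.4]{Ra} provides $\delta>0$ and a continuous map of $Z$ that does not increase $\Phi_s$, fixes $\{\Phi_s\leq0\}$, and sends $\{\Phi_s\leq c(s)+\delta\}\setminus O$ into $\{\Phi_s\leq c(s)-\delta\}$. Composing $\varphi_i$ with it for large $i$ contradicts the definition of $c(s)$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\Phi_i\in C^1(Z_i)$, $i=1,\dots,m$, satisfy \eqref{gradient} and \eqref{homology}. Let $\Theta$ be a bounded $C^1$-function on $Z_1\times\dots\times Z_m$ whose partial derivatives have norm at most $\delta/4$. Then $\Xi=\sum\Phi_i(x_i)+\Theta$ has a critical point such that $c_1<\Phi_i(x_i)<c_2$ and $\|x_i\|<\rho$ for all $i$.
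\end{lemma}

\begin{proof}
Let $N=\prod\{c_1\leq\Phi_i\leq c_2\}$, and let $N^-\subset N$ be the set where $\Phi_i(x_i)=c_1$ for some $i$. By the K\"unneth formula, $H_\ast(N,N^-;\mathbb Q)\neq0$. We call $i$ active at $x\in N$ if $\Phi_i(x_i)\in\{c_1,c_2\}$ or $\|x_i\|\geq\rho$. By \eqref{gradient}, no index is active at a critical point of $\Xi$. So it suffices to find a critical point in $N$.

Assume that there is none. If some index is active at $x$, let $\xi_i$ be a unit vector with $\Phi_i'(x_i)\xi_i\leq-\delta$ for each active $i$, and let $\xi_i=0$ for the others. Then $\Xi'(x)\xi\leq-3\delta/4$. The points without an active index form a relatively compact subset of $N$, on which $\Xi'$ is bounded away from zero. By a partition of unity, we obtain $\delta'>0$ and a bounded smooth vector field $\xi$ near $N$ such that, on $N$,
\[
\Xi'(x)\xi(x)\leq-\delta',\qquad\text{and}\qquad\Phi_i'(x_i)\xi_i(x)<0\ \text{ whenever }\ \Phi_i(x_i)\in\{c_1,c_2\}.
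\]
As $\Xi$ is bounded on $N$, every trajectory leaves $N$ in finite time. It does so precisely when it reaches $N^-$, and by transversality the exit time is continuous. Hence $N^-$ is a deformation retract of $N$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} C. Albanese, J. Fr\"ohlich, \emph{Periodic solutions of some infinite-dimensional Hamiltonian systems associated with non-linear partial difference equations I}, Comm. Math. Phys. 116 (1988).
\bibitem{AFS} C. Albanese, J. Fr\"ohlich, T. Spencer, \emph{Periodic solutions of some infinite-dimensional Hamiltonian systems associated with non-linear partial difference equations II}, Comm. Math. Phys. 119 (1988).
\bibitem{Ar} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.
\bibitem{BP} L. Barreira, Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge University Press, 2007.
\bibitem{Ch} S. Chen, \emph{Multi-bump solutions for a strongly indefinite semilinear Schr\"odinger equation without symmetry or convexity assumptions}, Nonlinear Anal. 68 (2008).
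\bibitem{CS} K. Cieliebak, E. S\'er\'e, \emph{Pseudoholomorphic curves and the shadowing lemma}, Duke Math. J. 99 (1999).
\bibitem{Co} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.
\bibitem{CES} V. Coti Zelati, I. Ekeland, E. S\'er\'e, \emph{A variational approach to homoclinic orbits in Hamiltonian systems}, Math. Ann. 288 (1990).
\bibitem{CR} V. Coti Zelati, P. H. Rabinowitz, \emph{Homoclinic orbits for second order Hamiltonian systems possessing superquadratic potentials}, J. Amer. Math. Soc. 4 (1991).
\bibitem{DSS} D. Damanik, R. Sims, G. Stolz, \emph{Localization for one-dimensional, continuum, Bernoulli--Anderson models}, Duke Math. J. 114 (2002).
\bibitem{DF} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996).
\bibitem{DW} Y. Ding, M. Willem, \emph{Homoclinic orbits of a Hamiltonian system}, Z. Angew. Math. Phys. 50 (1999).
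\bibitem{FSW} J. Fr\"ohlich, T. Spencer, C. E. Wayne, \emph{Localization in disordered, nonlinear dynamical systems}, J. Stat. Phys. 42 (1986).
\bibitem{HW} H. Hofer, K. Wysocki, \emph{First order elliptic systems and the existence of homoclinic orbits in Hamiltonian systems}, Math. Ann. 288 (1990).
\bibitem{HP} X. Hu, A. Portaluri, \emph{Bifurcation of heteroclinic orbits via an index theory}, arXiv:1704.06806.
\bibitem{JONNF} R. Johnson, R. Obaya, S. Novo, C. N\'u\~nez, R. Fabbri, \emph{Nonautonomous Linear Hamiltonian Systems: Oscillation, Spectral Theory and Control}, Springer, 2016.
\bibitem{Ko} S. Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in: Stochastic Analysis, North-Holland, 1984.
\bibitem{Pa} A. Pankov, \emph{Gap solitons in almost periodic one-dimensional structures}, Calc. Var. Partial Differential Equations 54 (2015).
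\bibitem{Pe} J. Pejsachowicz, \emph{Bifurcation of homoclinics of Hamiltonian systems}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{Ra} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, 1986.
\bibitem{RS} J. Robbin, D. Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. 27 (1995).
\bibitem{Se} E. S\'er\'e, \emph{Looking for the Bernoulli shift}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).
\bibitem{STT} E. Serra, M. Tarallo, S. Terracini, \emph{On the existence of homoclinic solutions for almost periodic second order systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).
\bibitem{SS} E. Sorets, T. Spencer, \emph{Positive Lyapunov exponents for Schr\"odinger operators with quasi-periodic potentials}, Comm. Math. Phys. 142 (1991).
\bibitem{Str} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988).
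\bibitem{St} C. A. Stuart, \emph{Bifurcation into spectral gaps}, Bull. Belg. Math. Soc., Supplement (1995).
\bibitem{Ta} K. Tanaka, \emph{Homoclinic orbits in a first order superquadratic Hamiltonian system: convergence of subharmonic orbits}, J. Differential Equations 94 (1991).
\bibitem{Wa} N. Waterstraat, \emph{Spectral flow, crossing forms and homoclinics of Hamiltonian systems}, Proc. London Math. Soc. 111 (2015), arXiv:1406.3760.
\end{thebibliography}

\end{document}
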